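\documentclass[a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage{amssymb,amsthm,mathtools,enumerate}

\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}_{\geq0}}
\newcommand{\lpr}{\underline{P}}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Mn}{Mn}
\DeclareMathOperator{\posi}{posi}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}
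\title{Exchangeability, desirability and hierarchies of priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Cooman and Quaeghebeur represented exchangeable sets of desirable gambles, for variables with finitely many values, by cones of polynomials.
We remove the finiteness assumption and find the mixtures that lie behind these cones.
For an arbitrary set of values, the conditional inferences of an exchangeable model are the lower envelope of those of hierarchies of possibly improper priors, and a maximal model has an essentially unique hierarchy.
The priors mix iid sequences that contain finitely many exceptional values.
With $k$ values, the possible depths of a hierarchy are exactly the non-zero ordinals up to $\omega^{k-1}$, and limits of ordinary priors suffice if and only if $k\leq2$.
We also determine how much of a set of desirable gambles its hierarchies recover.
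\end{abstract}

\maketitle

\section{Introduction}
The purpose of this paper is to find the priors that lie behind an exchangeable set of desirable gambles, without any restriction on the set in which the random variables take their values.

Sets of desirable gambles go back to Williams \cite{williams} and Walley \cite{walley}.
They describe a subject by the bets she is prepared to take, and they can be updated on any non-empty event, whatever its probability.
Exchangeability goes back to de Finetti \cite{finetti}, who showed that an exchangeable probability is a mixture of iid laws; Hewitt and Savage \cite{hewitt} extended this to general spaces.
A version for lower previsions is due to De Cooman, Quaeghebeur and Miranda \cite{cqm}.
De Cooman and Quaeghebeur \cite{cq} then proved their Infinite Representation Theorem: when there are finitely many values, the time-consistent, coherent and exchangeable families of sets of desirable gambles correspond to the \emph{Bernstein coherent} cones of polynomials on the simplex.
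This result has since been developed for predictive inference \cite{cbd}, partial exchangeability \cite{debock} and choice functions \cite{vancamp}, again for finitely many values.
Unlike de Finetti's theorem, it does not supply a mixing measure, and so it leaves open what an exchangeable model can look like after an observation of probability zero.

We draw on two other lines of work.
The description of conditional probabilities by ordered families of measures is due to R\'enyi \cite{renyi} and Cs\'asz\'ar \cite{csaszar}; see also Spohn \cite{spohn}.
Infinite exchangeable measures on a finite alphabet are studied as semifinite harmonic functions, following Vershik, Kerov and Wassermann; see Safonkin \cite{safonkin}, Nikitin and Safonkin \cite{nikitin}, and, for a recent use as improper priors, Gnedin \cite[Section~11.1]{gnedin}.
They also occur as states on ideals of polynomials, in work by Handelman \cite{handelman} and by Burgdorf, Scheiderer and Schweighofer \cite{bss}.
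For finitely many values, the elementary laws we use below are the indecomposable objects of those theories, and are not new.
What we believe to be new is the unique integral representation for an arbitrary set of values, with no assumption of measurability or countable additivity, the resulting classification of exchangeable inferences, and the sharp results on its form.

In Section~\ref{sec:models}, we set up the problem and observe that the representation by polynomials does not need finiteness.
In Section~\ref{sec:priors}, we prove a de Finetti theorem for exchangeable expectations that are finite only on an ideal of events.
Section~\ref{sec:hierarchies} contains our main result, the Hierarchical Representation Theorem~\ref{theo:main}.
There we also find all possible depths of a hierarchy, and decide when ordinary priors are enough.
In Section~\ref{sec:back}, we ask whether the hierarchies determine the set of desirable gambles itself, and we characterise Bernstein positivity.
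The proofs are in Appendix~\ref{app:proofs}, and two combinatorial facts that they use are in Appendix~\ref{app:facts}.

\section{Exchangeable models for an arbitrary set of values}\label{sec:models}

\subsection{Sets of desirable gambles}
Let $X_1,X_2,\dots$ take values in a non-empty set $\X$, finite or not.
We write $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$.
Let $\G_n$ be the space of all bounded real functions on $\X^\N$ that depend only on the first $n$ variables.
A \emph{gamble} is an element of $\G\coloneqq\bigcup_n\G_n$, and an \emph{event} is a set $B$ whose indicator $I_B$ is a gamble.
We often write $B$ for $I_B$ in the argument of a functional.
The \emph{support} of $f$ is the event $\supp f\coloneqq\{f\neq0\}$, and $f>0$ means that $f\geq0$ and $f\neq0$.

Permutations $\pi$ of $\N$ always move finitely many indices, and act on gambles by $(\pi^tf)(x)\coloneqq f(x_{\pi(1)},x_{\pi(2)},\dots)$.
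We call $\pi^tf$ a \emph{copy} of $f$, and similarly for events.
The average of $\pi^tf$ over all permutations of $[n]$ is $\ex^nf$.
We call $f$ \emph{symmetric} if $f\in\G_n$ and $\ex^nf=f$ for some $n$.
Finally, $\D$ is the linear span of all $f-\pi^tf$, and $\posi$ denotes the set of strictly positive linear combinations.

\begin{definition}[Model]
A \emph{model} is a set $\R\subseteq\G$ that contains all $f>0$, does not contain $0$, and satisfies $\posi(\R)=\R$ and $\R+\D\subseteq\R$.
Its \emph{conditional lower prevision} is
\[
 \lpr_\R(f\vert B)\coloneqq\sup\{c\in\mathbb{R}\colon(f-c)I_B\in\R\},
\]
for all gambles $f$ and non-empty events $B$.
\end{definition}

Through $\R^n=\R\cap\G_n$, models are the same thing as the time-consistent, coherent and exchangeable families of \cite{cq}; the formulation with a single set follows \cite{debock}.
The number $\lpr_\R(f\vert B)$ lies between the infimum and the supremum of $f$ on $B$.

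\subsection{Representation in terms of polynomials}
Let $\varSigma$ be the set of probability mass functions on $\X$ with finite support.
For a gamble $f$, let $\Mn(f)$ be the function on $\varSigma$ whose value at $\theta$ is the expectation of $f$ when the variables are iid with law $\theta$.
We let $\V\coloneqq\Mn(\G)$ and $\V^+\coloneqq\{\Mn(f)\colon f\geq0\}$.
For finite $\X$, these are the polynomials on the simplex, and those with a non-negative Bernstein expansion of some degree.
A set $\mathcal{H}\subseteq\V$ is \emph{Bernstein coherent} if $\posi(\mathcal{H})=\mathcal{H}$, $0\notin\mathcal{H}$ and $\V^+\setminus\{0\}\subseteq\mathcal{H}$.

\begin{proposition}\label{prop:poly}
The kernel of $\Mn$ is $\D$, and $\R\mapsto\Mn(\R)$ is a bijection from the models to the Bernstein coherent sets, with inverse $\mathcal{H}\mapsto\Mn^{-1}(\mathcal{H})$.
\end{proposition}

For finite $\X$, this is the Infinite Representation Theorem of \cite{cq}, and the general case follows easily from it.
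The general results in \cite[Section~2.4]{cq} now apply to $(\V,\V^+)$: every model is the intersection of the maximal models that include it, and a model is maximal iff it contains $f$ or $-f$ for every $f\notin\D$.

\section{Improper priors}\label{sec:priors}

\subsection{Iid sequences with exceptions}
Fix $r\geq0$.
A \emph{placement} is an injection $\iota\colon[r]\to\N$.
For $a\in\X^r$ and $\theta\in\varSigma$, we denote by $\av{f}_\iota(a,\theta)$ the expectation of $f$ when $X_{\iota(j)}=a_j$ for all $j\in[r]$ and the other variables are iid with law $\theta$.
We call $a_1,\dots,a_r$ the \emph{exceptions}.
If $\iota$ is the inclusion map, we write $\av{f}_r$.
Every $\av{f}_\iota$ is of the form $\av{\pi^tf}_r$, and $\av{f}_0=\Mn(f)$.

We identify $(a,\theta)$ with the functional $f\mapsto\av{f}_r(a,\theta)$, and let $\Xi_r$ be the closure of $\X^r\times\varSigma$ under pointwise convergence.
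This is a compact Hausdorff space.
If $\X$ is finite, it is just $\X^r\times\varSigma$.
If $\X$ is infinite, the closure adds finitely additive limits, which we need because coherence does not imply countable additivity.

Each $\av{f}_\iota$ extends continuously to $\Xi_r$, and so does each reordering of the exceptions.
For $T\subseteq[r]$, the map that keeps only the exceptions with index in $T$ extends to a continuous map $\xi\mapsto\xi_T$ from $\Xi_r$ to $\Xi_{|T|}$.
Indeed, $\av{f}_{|T|}(a_T,\theta)=\av{f}_\iota(a,\theta)$ for a placement that sends the other indices to variables on which $f$ does not depend.

Our elementary laws put the exceptions in all possible positions:
\begin{equation}
 \Pi_\xi(f)\coloneqq\sum_{\iota\colon[r]\to\N}\av{f}_\iota(\xi)\in[0,\infty]
 \quad\text{for $\xi\in\Xi_r$ and $f\geq0$.}
\end{equation}
They are additive and permutation invariant.
For $r=0$ they are the iid laws, and for $r>0$ they have infinite total mass.

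\begin{definition}[Prior]
A \emph{prior} is a sequence $\mu=(\mu_r)_{r\geq0}$ of possibly infinite Borel measures on the spaces $\Xi_r$, each inner regular with respect to compact sets and invariant under reordering of the exceptions.
For $f\geq0$ we let
\begin{equation}
 E_\mu(f)\coloneqq\sum_{r\geq0}\int\Pi_\xi(f)\,\mu_r(\mathrm{d}\xi).
\end{equation}
\end{definition}

We extend $\Pi_\xi$ and $E_\mu$ linearly to the gambles whose support has finite mass.
By \emph{the prior $(a,\theta)$} we mean the uniform distribution on the reorderings of $(a,\theta)$, for which $E_\mu=\Pi_{a,\theta}$.

\subsection{Representation on an ideal of events}
An \emph{ideal} is a non-empty set $\I$ of events that is closed under taking sub-events, finite unions and copies.
We denote by $\G(\I)$ the space of gambles with support in $\I$, and let
\begin{align*}
 W_r(\I)&\coloneqq\{\xi\in\Xi_r\colon\av{B}_r(\xi)>0\text{ for some }B\in\I\},\\
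 M_r(\I)&\coloneqq\{\xi\in W_r(\I)\colon\xi_T\notin W_{|T|}(\I)\text{ for all }T\subsetneq[r]\}.
\end{align*}
So the open set $W_r(\I)$ contains the parameters whose exceptions suffice to make some event in $\I$ possible, and $M_r(\I)$ contains those for which every exception is needed.

\begin{theorem}[Improper Representation]\label{theo:improper}
Let $\I$ be an ideal, and let $L$ be a positive and permutation invariant linear functional on $\G(\I)$.
Then there is exactly one prior $\mu$ such that each $\mu_r$ is carried by $W_r(\I)$ and $E_\mu=L$ on $\G(\I)$.
Moreover, $\mu_r$ is carried by $M_r(\I)$, and for all $f\in\G(\I)\cap\G_n$,
\begin{equation}\label{eq:improper}
 L(f)=\sum_{r=0}^n\int_{M_r(\I)}\ \sum_{\iota\colon[r]\to[n]}\av{f}_\iota\dd\mu_r.
\end{equation}
\end{theorem}

If $\I$ contains all events, then $M_r(\I)=\emptyset$ for $r>0$, and we recover the representation of an exchangeable prevision as a mixture of iid laws.

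\subsection{Finitely many values}
For finite $\X$, all of this is explicit.
A \emph{cylinder} is an event that fixes the values of $X_1,\dots,X_n$ for some $n\geq0$.
We write $C_m$ for any cylinder in which each value $z$ occurs $m_z$ times; two such cylinders are copies of each other.

\begin{proposition}\label{prop:finite}
Let $\X$ be finite, let $\theta$ have support $S$, and let $a\in\X^r$ have count vector $c$.
Denote restriction to $\X\setminus S$ by a prime.
\begin{enumerate}[\upshape(i)]
\item If $a$ has no entry in $S$, then
\[
 \Pi_{a,\theta}(C_m)=
 \begin{cases}
  \prod_{z\notin S}c_z!\,\prod_{z\in S}\theta_z^{m_z}&\text{if $m'=c'$,}\\
  \infty&\text{if $m'\leq c'$ and $m'\neq c'$,}\\
  0&\text{otherwise.}
 \end{cases}
\]
\item $(a,\theta)\in M_r(\I)$ iff $a$ has no entry in $S$ and $c'$ is a minimal element of $\{m'\colon C_m\in\I\}$.
\end{enumerate}
\end{proposition}

\begin{example}[Running example]\label{ex:running}
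Let $\X=\{b,w\}$, for black and white marbles, and let $\I$ consist of the events that guarantee that both colours occur.
Then $M_0(\I)$ is the open simplex, $M_1(\I)=\{(w,\delta_b),(b,\delta_w)\}$, and $M_r(\I)=\emptyset$ for $r>1$.
So an exchangeable expectation on $\I$ has three parts: a mixture of iid laws for which $\theta_b\theta_w$ is integrable, a multiple of the law `all marbles but one are black', and a multiple of the law `all marbles but one are white'.~$\blacklozenge$
\end{example}

\section{Hierarchies of priors}\label{sec:hierarchies}

\subsection{Hierarchical representation}
We now stack priors, so that each one takes over where its predecessors give mass zero.

\begin{definition}[Hierarchy]
A \emph{hierarchy} $h$ is a linearly ordered family of priors $\mu^\alpha$, with expectations $E_\alpha$, such that for every non-empty event $B$ there is a first index $\alpha$ with $E_\alpha(B)>0$, and $E_\alpha(B)<\infty$ for this index.
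We call this index the \emph{level} $\ell(B)$ of $B$, and let
\begin{equation}
 P_h(f\vert B)\coloneqq\frac{E_{\ell(B)}(fI_B)}{E_{\ell(B)}(B)}.
\end{equation}
The \emph{depth} of $h$ is the order type of its set of levels.
\end{definition}

The events that are null for all priors before $\alpha$ form an ideal $\I_\alpha$, on which $E_\alpha$ is finite.
We call $h$ \emph{reduced} if every index is a level and every $\mu^\alpha_r$ is carried by $W_r(\I_\alpha)$.
Discarding the other indices, and the mass outside these sets, does not change $P_h$.
With a hierarchy we associate the set of gambles
\begin{equation}
 \R_h\coloneqq\D+\posi\bigl(\{f\colon f>0\}\cup\{fI_B\colon P_h(f\vert B)>0\}\bigr).
\end{equation}

\begin{theorem}[Hierarchical Representation]\label{theo:main}
Let $\X$ be any non-empty set.
\begin{enumerate}[\upshape(i)]
\item For every hierarchy $h$, the set $\R_h$ is a model, and a model $\R$ satisfies $\lpr_\R=P_h$ iff it includes $\R_h$.
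\item For every maximal model $\R$ there is a reduced hierarchy $h$ with $\lpr_\R=P_h$.
It is unique up to an order isomorphism of the index set and a positive factor in each prior.
\item For a model $\R$, let $\HH(\R)$ be the set of the hierarchies of the maximal models that include $\R$.
Then for all gambles $f$ and non-empty events $B$,
\begin{equation}
 \lpr_\R(f\vert B)=\min_{h\in\HH(\R)}P_h(f\vert B).
\end{equation}
Conversely, the lower envelope of the $P_h$ over any non-empty set of hierarchies is the conditional lower prevision of a model.
\end{enumerate}
\end{theorem}

\begin{example}
In the running example, let the first prior give mass $\frac12$ to each of $\delta_b$ and $\delta_w$.
Let the second have the improper density $1/(\theta_b\theta_w)$ on the open simplex, and no exceptions.
This is a hierarchy of depth two.
After any non-empty sample, its probability that the next marble is black is the observed relative frequency of black.~$\blacklozenge$
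\end{example}

\subsection{The depth of a hierarchy}
Nothing in the definition forces the levels to be well-ordered.
For finitely many values they are, and we can say exactly how many there can be.

\begin{theorem}[Depth]\label{theo:depth}
If $\X$ has $k<\infty$ elements, then the depths of hierarchies are exactly the ordinals $\tau$ with $1\leq\tau\leq\omega^{k-1}$.
If $\X$ is infinite, then there is a hierarchy whose levels are not well-ordered.
\end{theorem}

So with two values an ordinary sequence of priors is always enough, whereas with three values transfinite hierarchies occur.

\subsection{Are the exceptions needed?}
One might hope that improper priors and exceptions are merely a way of writing down limits of ordinary Bayesian inferences.
We call $h$ a \emph{Bayesian limit} if, for every $\varepsilon>0$ and every finite set of pairs $(f,B)$, some mixture of iid laws gives each $B$ positive probability and has conditional expectations within $\varepsilon$ of $P_h(f\vert B)$.

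\begin{theorem}\label{theo:limit}
All hierarchies are Bayesian limits iff $\X$ has at most two elements.
\end{theorem}

\begin{example}\label{ex:three}
Suppose that $\X$ also contains a third colour $y$.
Take the priors with $\theta=\delta_y$ and with, in this order, no exceptions, the exception $b$, the exception $w$, and the two exceptions $b,w$.
Continue with the iid law that is uniform on $\{b,w,y\}$, and then with any hierarchy.
For the third marble given the first two, the resulting hierarchy predicts
\[
 P_h(b\vert bw)=P_h(w\vert bw)=0
 \quad\text{and}\quad
 P_h(w\vert bb)=P_h(b\vert ww)=\tfrac13.
\]
But every mixture of iid laws for which these probabilities are defined satisfies
\begin{equation}\label{eq:cs}
 P(b\vert bw)P(w\vert bw)\geq P(w\vert bb)P(b\vert ww).
\end{equation}
So the exceptions are visible even in predictions about a single marble.~$\blacklozenge$
\end{example}

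\section{Back to sets of desirable gambles}\label{sec:back}

\subsection{Ties}
Theorem~\ref{theo:main} accounts for all conditional lower previsions of a model.
The strongest statement one could hope for is that every model is an intersection of sets $\R_h$.
This is false, and we can locate the failure exactly.
A gamble is \emph{simple} if it takes finitely many values.

\begin{theorem}\label{theo:ties}
Let $f\neq0$ be simple and symmetric, with support $B$.
\begin{enumerate}[\upshape(i)]
\item For every hierarchy $h$, $f\in\R_h$ iff $P_h(f\vert B)>0$.
\item For every model $\R$, $f\in\bigcap_{h\in\HH(\R)}\R_h$ iff $f-\varepsilon|f|\in\R$ for some $\varepsilon>0$.
\end{enumerate}
Hence, for finite $\X$, we have $\R=\bigcap_{h\in\HH(\R)}\R_h$ iff for every symmetric $f\in\R$ there is an $\varepsilon>0$ with $f-\varepsilon|f|\in\R$.
\end{theorem}

For finite $\X$, the hierarchies therefore miss only those symmetric gambles whose desirability is destroyed by an arbitrarily small proportional fee.
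Such ties can be broken freely.
By Theorem~\ref{theo:main}, the maximal models with hierarchy $h$ correspond to all the extensions of the vector ordering of $\V$ given by $\Mn(\R_h)$ to a total one.

\begin{example}
In the running example, let $\vartheta=(\frac12,\frac12)$, and let $\mathcal{K}$ be any convex cone of non-zero polynomials that vanish at $\vartheta$.
Then $\{p\colon p(\vartheta)>0\}\cup\mathcal{K}$ is Bernstein coherent, and its conditional previsions are those of a fair coin.
Now let $f$ pay $1$ if the first two marbles differ, and $-1$ otherwise.
Then $\Mn(f)=-(\theta_b-\theta_w)^2$, which is minus the parabola used in \cite{cq} to separate positivity from Bernstein positivity.
We can choose $\mathcal{K}$ to contain it, so some model contains $f$.
But the first level of any hierarchy is a mixture of iid laws, so $P_h(f\vert\X^\N)\leq0$, and no $\R_h$ contains $f$.~$\blacklozenge$
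\end{example}

\subsection{Bernstein positivity}
The smallest model is $\R_{\mathrm{v}}\coloneqq\D+\{f\colon f>0\}$, with $\Mn(\R_{\mathrm{v}})=\V^+\setminus\{0\}$.
De Cooman and Quaeghebeur \cite[Section~7]{cq} ask for a better description of $-\V^+$, because it decides whether an assessment extends to an infinite exchangeable sequence.
Let $\Xi(B)$ be the set of all $\xi\in\bigcup_r\Xi_r$ with $0<\Pi_\xi(B)<\infty$.
If $I_B\in\G_n$, such $\xi$ have at most $n$ exceptions.

\begin{corollary}\label{cor:polya}
For all gambles $f$ and non-empty events $B$,
\begin{equation}\label{eq:vacuous}
 \lpr_{\R_{\mathrm{v}}}(f\vert B)=\min_{\xi\in\Xi(B)}\frac{\Pi_\xi(fI_B)}{\Pi_\xi(B)}.
\end{equation}
If $f\neq0$ is simple and symmetric, then $\Mn(f)\in\V^+$ iff\/ $\Pi_\xi(f)>0$ for all $\xi\in\Xi(\supp f)$.
\end{corollary}

For finite $\X$, the last statement is a form of P\'olya's theorem with zeros, due to Castle, Powers and Reznick \cite{cpr}.
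The corollary extends it to arbitrary $\X$.

\section{Conclusions}
Conditional inference under exchangeability has a complete description in terms of priors, for any set of values.
Three things must be added to de Finetti's picture: the priors may be improper, they come in a linear order, and the sequences they mix may contain finitely many exceptions.
For $k$ values, the bound $\omega^{k-1}$ on the depth is attained, and from $k=3$ onwards limits of ordinary priors no longer suffice.

The description has two limits.
The hierarchies do not break ties, and Section~\ref{sec:back} shows that they cannot.
And for infinite $\X$, our membership criteria in Theorem~\ref{theo:ties} and Corollary~\ref{cor:polya} cover only simple gambles, although the results on conditional previsions hold for all gambles.
We have not settled the membership problem for gambles whose non-zero values come arbitrarily close to zero.

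\appendix

\section{Proofs}\label{app:proofs}
We repeatedly use that each element of $\D$ is mapped to $0$ by $\ex^N$ for all large $N$.

\begin{proof}[\bfseries Proof of Proposition~\ref{prop:poly}]
Clearly $\Mn$ vanishes on $\D$.
Suppose that $f\in\G_n$ and $\Mn(f)=0$, and fix $x\in\X^n$.
On the simplex over $\{x_1,\dots,x_n\}$, the function $\Mn(f)$ is a polynomial whose Bernstein coefficients of degree $n$ are values of $\ex^nf$, and $\ex^nf(x)$ is one of them.
The Bernstein basis polynomials are linearly independent, so $\ex^nf=0$ and $f=f-\ex^nf\in\D$.

If $f\geq0$ and $f(x)>0$, then $\Mn(f)$ is positive at the empirical distribution of $x$.
So $\Mn$ maps $\{f\colon f>0\}$ onto $\V^+\setminus\{0\}$.
The condition $\R+\D\subseteq\R$ says that $\R=\Mn^{-1}(\Mn(\R))$, and the other conditions on a model now translate into Bernstein coherence.
\end{proof}

We call gambles \emph{$r$-disjoint} if no two of them depend on a common variable with index larger than $r$.
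Finitely many gambles can always be made $r$-disjoint by applying to each a permutation that fixes $[r]$ pointwise, and this does not change the functions $\av{\cdot}_r$.
For $r$-disjoint gambles, $\av{fg}_r=\av{f}_r\av{g}_r$.
So the functions $\av{f}_r$ form an algebra, which is dense in $C(\Xi_r)$ by the Stone--Weierstrass Theorem.
In particular, a finite inner regular measure on $\Xi_r$ is determined by their integrals.

The next lemma is the usual comparison of sampling with and without replacement \cite{diaconis}, with $r$ variables held fixed.

\begin{lemma}\label{lem:frozen}
Let $\Lambda$ be a positive linear functional on $\G$ that is invariant under the permutations fixing $[r]$ pointwise.
Then there is a unique finite inner regular measure $\rho$ on $\Xi_r$ such that $\Lambda(f)=\int\av{f}_r\dd\rho$ for all $f$.
\end{lemma}

\begin{proof}
Let $f\in\G_{r+s}$ and $N\geq s$, and let $\bar f$ be the average of $\pi^tf$ over the permutations of $\{r+1,\dots,r+N\}$.
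Then $\bar f(x)$ is the expectation of $f(x_1,\dots,x_r,\cdot)$ for $s$ draws without replacement from $x_{r+1},\dots,x_{r+N}$.
Drawing with replacement gives a value of $\av{f}_r$ instead, and repeats an index with probability at most $s^2/(2N)$.
Hence
\[
 \Lambda(f)=\Lambda(\bar f)\geq\Lambda(1)\bigl(\min\av{f}_r-s^2\sup|f|/N\bigr).
\]
Letting $N\to\infty$, we see that $\av{f}_r\mapsto\Lambda(f)$ is well defined, positive and continuous.
It extends to $C(\Xi_r)$, and the Riesz Representation Theorem applies.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{theo:improper}]
We omit $\I$ from the notation $W_r$ and $M_r$, and first note:
\begin{itemize}
\item[($*$)] If $\xi\in M_r$, and $f\in\G(\I)$ does not depend on the variable $\iota(j)$ for some $j\in[r]$, then $\av{f}_\iota(\xi)=0$.
\end{itemize}
Indeed, $\av{f}_\iota(\xi)=\av{\pi^tf}_{r-1}(\xi_{[r]\setminus\{j\}})$ for some $\pi$, and $\xi_{[r]\setminus\{j\}}\notin W_{r-1}$.

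\emph{Step 1: a measure on $W_r$.}
For gambles $f_1,\dots,f_s$, at least one of which lies in $\G(\I)$, let $L_r(f_1,\dots,f_s)$ be the value of $L$ on their product, after they have been made $r$-disjoint as above.
Any two such products are copies of each other, so $L_r$ is well defined, multilinear and symmetric in its arguments.
For $B\in\I$, Lemma~\ref{lem:frozen} gives a finite measure $\rho_{r,B}$ with
\begin{equation}\label{eq:rho}
 \int\av{g}_r\dd\rho_{r,B}=L_r(I_B,g)\quad\text{for all $g\in\G$.}
\end{equation}
For $A,B\in\I$, we have $\av{A}_r\rho_{r,B}=\av{B}_r\rho_{r,A}$, since both sides integrate $\av{g}_r$ to $L_r(I_A,I_B,g)$.
The open sets $O_{r,B}\coloneqq\{\av{B}_r>0\}$ are directed upwards and cover $W_r$.
So the measures $\av{B}_r^{-1}\rho_{r,B}$ on these sets agree on overlaps, and their supremum is an inner regular measure $\lambda_r$ carried by $W_r$.
It is invariant under reordering of the exceptions, because $L$ and $\I$ are permutation invariant.

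Let $f\in\G(\I)\cap\G_n$ and $B=\supp f$.
Then $\av{B}_n$ takes only the values $0$ and $1$, and Eq.~\eqref{eq:rho} with $g=1-I_B$ shows that $\rho_{n,B}$ is carried by $O_{n,B}$.
Taking $g=f$, we get
\begin{equation}\label{eq:lambda}
 L(f)=\int\av{f}_n\dd\lambda_n.
\end{equation}

\emph{Step 2: consistency.}
Let $T\subseteq[n]$ have $r$ elements, and let $\iota_T$ enumerate $T$ in increasing order.
We claim that for all gambles $g\geq0$ and Borel sets $Z\subseteq W_r$,
\begin{equation}\label{eq:consistency}
 \int_{\{\xi\colon\xi_T\in Z\}}\av{g}_n\dd\lambda_n=\int_Z\av{g}_{\iota_T}\dd\lambda_r.
\end{equation}
By the symmetry of $\lambda_n$, we may assume that $T=[r]$.
Both sides are inner regular measures in $Z$, so we may also assume that $Z\subseteq O_{r,B}$ for some $B\in\I$.
Let $v$ be any gamble.
Without changing $\av{B}_r$ or $\av{v}_r$, we can arrange that $I_B$, $v$ and $g$ are $r$-disjoint, and that $I_B$ and $v$ do not depend on the variables $r+1,\dots,n$.
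Then $\av{B}_n(\xi)=\av{B}_r(\xi_T)$, and similarly for $v$.
Using Eq.~\eqref{eq:rho} for $n$ and for $r$, we find
\[
 \int\av{v}_r(\xi_T)\av{g}_n(\xi)\,\rho_{n,B}(\mathrm{d}\xi)
 =L(I_Bvg)=\int\av{v}_r\av{g}_r\dd\rho_{r,B}.
\]
So the image of $\av{g}_n\rho_{n,B}$ under $\xi\mapsto\xi_T$ is $\av{g}_r\rho_{r,B}$.
Restricting to $Z$ and dividing by $\av{B}_r$ proves the claim.

\emph{Step 3: the set of needed exceptions is almost surely unique.}
For $T\subseteq[n]$, let $D_T\coloneqq\{\xi\in\Xi_n\colon\xi_T\in M_{|T|}\}$.
These Borel sets cover $W_n$: given $\xi$, take a minimal $T$ with $\xi_T\in W_{|T|}$.
We show that their pairwise intersections are $\lambda_n$-null.

Suppose that $T\not\subseteq U$, and let $B\in\I$.
There is a copy $B'$ of $B$ that does not depend on the variables in $[n]\setminus U$ and satisfies $\av{B'}_n(\xi)=\av{B}_{|U|}(\xi_U)$.
By ($*$), the function $\av{B'}_{\iota_T}$ vanishes on $M_{|T|}$.
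So Eq.~\eqref{eq:consistency} gives $\int_{D_T}\av{B'}_n\dd\lambda_n=0$, and $D_T$ meets the open set $\{\xi\colon\xi_U\in O_{|U|,B}\}$ in a null set.
As $B$ varies, these open sets cover $D_U$.
Every compact subset of $D_T\cap D_U$ is therefore null, and hence so is $D_T\cap D_U$.

\emph{Step 4: existence.}
For $f\geq0$ in $\G(\I)\cap\G_n$, Step~3 and Eqs.~\eqref{eq:lambda} and~\eqref{eq:consistency} yield
\[
 L(f)=\sum_{T\subseteq[n]}\int_{D_T}\av{f}_n\dd\lambda_n
 =\sum_{T\subseteq[n]}\int_{M_{|T|}}\av{f}_{\iota_T}\dd\lambda_{|T|}.
\]
Let $\mu_r$ be the restriction of $\lambda_r/r!$ to $M_r$.
Its symmetry turns the last expression into Eq.~\eqref{eq:improper}.
All other placements contribute zero by ($*$), so $L=E_\mu$ on $\G(\I)$.

\emph{Step 5: uniqueness.}
Let $\mu$ be any prior carried by the sets $W_r$ with $E_\mu=L$ on $\G(\I)$.
If $T\subsetneq[r]$, $B\in\I$ and $\av{B}_{|T|}(\xi_T)>0$, then infinitely many placements contribute the same positive term to $\Pi_\xi(B)$.
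Since $E_\mu(B)<\infty$, the open set of such $\xi$ is $\mu_r$-null.
By inner regularity, so is the union of all these open sets, and $\mu_r$ is carried by $M_r$.

Now fix $r$, $B\in\I$ and $g\geq0$, and let $F$ be the product of $I_B$, $I_B$ and $g$ after they have been made $r$-disjoint.
For each variable with index larger than $r$, at least one of the two indicators does not depend on it.
So by ($*$), only placements into $[r]$ contribute to $E_\mu(F)$, and
\[
 r!\int\av{B}_r^2\av{g}_r\dd\mu_r=L(F)-\sum_{s<r}\int\Pi_\xi(F)\,\mu_s(\mathrm{d}\xi),
\]
where all terms are finite.
Thus $L$ and $\mu_0,\dots,\mu_{r-1}$ determine the finite measure $\av{B}_r^2\mu_r$.
They therefore determine $\mu_r$ on each $O_{r,B}$, and by inner regularity on $W_r$.
Induction on $r$ completes the proof.
\end{proof}

\begin{proof}[\bfseries Proof of Proposition~\ref{prop:finite}]
A placement gives $C_m$ positive probability only if each prescribed value outside $S$ is supplied by an exception, which requires $m'\leq c'$.
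In case~(i), if $m'=c'$, there are $\prod_{z\notin S}c_z!$ such placements, each with probability $\prod_{z\in S}\theta_z^{m_z}$.
If some exceptions are left over, they can be placed in infinitely many ways.

For (ii), we show that $(a,\theta)\in W_r(\I)$ iff $m'\leq c'$ for some $C_m\in\I$.
Necessity follows from the first sentence above, because every event is a finite union of cylinders.
For sufficiency, consider a cylinder that starts with $a$ and continues with enough of each value in $S$.
It is included in a copy of $C_m$, so it belongs to $\I$, and it has positive probability.
Statement~(ii) follows, since deleting an exception in $S$ does not change $c'$.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{theo:main}]
(i) Call $g$ \emph{positive at $\alpha$} if $g\in\G(\I_\alpha)$ and $E_\alpha(g)>0$.
A positive combination of gambles $f_iI_{B_i}$ with $P_h(f_i\vert B_i)>0$ is positive at the first of the levels $\ell(B_i)$.
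So every element of $\R_h$ has the form
\begin{equation}\label{eq:form}
 f_0+u+g,\quad f_0\in\D,\ u\geq0,
\end{equation}
where either $g$ is positive at some $\alpha$, or $g=0$ and $u>0$.
If this element were $0$, then $\ex^Nu+\ex^Ng=0$ for large $N$.
In the first case this contradicts $E_\alpha(\ex^Ng)=E_\alpha(g)>0$, and in the second it contradicts $\ex^Nu>0$.
So $0\notin\R_h$, and $\R_h$ is a model.

A model $\R\supseteq\R_h$ contains $(f-c)I_B$ for $c<P_h(f\vert B)$, and contains its negative for $c>P_h(f\vert B)$.
Hence $\lpr_\R=P_h$.
Conversely, if $\lpr_\R=P_h$, then $\R$ contains all the generators of $\R_h$.

(ii) Let $\R$ be maximal, and write $f\succeq g$ if $f-g\in\R\cup\D$.
This is a total preorder that respects addition and positive scaling, extends $\geq$, and makes each gamble equivalent to its copies.
For a non-empty event $B$, consider the ideal
\[
 \J_B\coloneqq\{A\colon cI_B\succeq I_A\text{ for some }c>0\}.
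\]
Each $f\in\G(\J_B)$ lies between two multiples of $I_B$ in this preorder, and $I_B\in\R$.
So there is a unique real number $L_B(f)$ such that $f-cI_B\in\R$ for $c<L_B(f)$ and $cI_B-f\in\R$ for $c>L_B(f)$.
From this description, $L_B$ is linear, positive and permutation invariant, and $L_B(B)=1$.

The ideals $\J_B$ form a chain, because $\succeq$ is total.
For non-empty $A\in\J_B$ we have $\J_A\subseteq\J_B$, and
\[
 L_B(A)>0\iff B\in\J_A\iff\J_A=\J_B.
\]
Index the distinct ideals in the chain by $\alpha$, the larger ones first, and choose a representative $B_\alpha$ for each.
Let $\mu^\alpha$ be the prior that Theorem~\ref{theo:improper} associates with $L_{B_\alpha}$.
If $\J_B=\J_{B_\alpha}$, then $E_\beta(B)=0$ for all $\beta<\alpha$, and $0<E_\alpha(B)<\infty$.
So we have a hierarchy $h$ with $\ell(B)=\alpha$.
It satisfies $\I_\alpha=\J_{B_\alpha}$, and is therefore reduced.
If $P_h(f\vert B)>0$, then $L_{B_\alpha}(fI_B)>0$ and so $fI_B\in\R$.
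Hence $\R_h\subseteq\R$, and $\lpr_\R=P_h$ by (i).

For uniqueness, note that in any hierarchy $\ell(A)\leq\ell(B)$ iff $P_h(A\vert A\cup B)>0$.
So $P_h$ determines the ordered set of levels and the ideals $\I_\alpha$.
If $\ell(B)=\alpha$ and $f$ has support $A\in\I_\alpha$, then
\[
 E_\alpha(f)/E_\alpha(B)=P_h(f\vert A\cup B)/P_h(B\vert A\cup B).
\]
So $P_h$ determines $E_\alpha$ on $\G(\I_\alpha)$ up to a factor, and Theorem~\ref{theo:improper} then determines $\mu^\alpha$ up to the same factor.

(iii) Let $c_0=\lpr_\R(f\vert B)$.
Clearly $P_h(f\vert B)\geq c_0$ for all $h\in\HH(\R)$.
Consider
\[
 \R'\coloneqq\D+\posi\bigl(\R\cup\{(c-f)I_B\colon c>c_0\}\bigr).
\]
If $0\in\R'$, then $(f-c)I_B\in\R\cup\D$ for some $c>c_0$.
Adding a small positive multiple of $I_B$ gives $(f-c')I_B\in\R$ for some $c'>c_0$, which is impossible.
So $\R'$ is a model.
The hierarchy of any maximal model that includes it has $P_h(f\vert B)\leq c_0$, and attains the minimum.

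For the converse, take the intersection of the models $\R_h$.
It contains $(f-c)I_B$ if $c<\inf_hP_h(f\vert B)$, and does not if $c>\inf_hP_h(f\vert B)$.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{theo:depth}]
For $k=1$ there is only one non-empty event, so assume that $2\leq k<\infty$.

\emph{Upper bound.}
Write $\ell(m)\coloneqq\ell(C_m)$, and let $e_z$ be the count vector of a single $z$.
The level of a finite union is the first of the levels of its parts.
So every level is some $\ell(m)$, the map $\ell$ is non-decreasing on $\Z^\X$, and $\ell(m)=\min_z\ell(m+e_z)$.
From each $m$ we can therefore follow an infinite increasing path on which $\ell$ is constant.
Some direction $z$ occurs infinitely often along it, and by monotonicity $\ell(m+je_z)=\ell(m)$ for all $j\geq0$.

Fix $m^*$, and suppose that $\ell(m)<\ell(m^*)$.
With $z$ as above, no $m+je_z$ dominates $m^*$, so $m_{z'}<m^*_{z'}$ for some $z'\neq z$.
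For each of the finitely many triples $(z,z',i)$ with $z'\neq z$ and $0\leq i<m^*_{z'}$, consider those $q\in\Z^{\X\setminus\{z,z'\}}$ for which $\ell(q+ie_{z'}+je_z)$ is eventually constant in $j$.
The eventual value is a non-decreasing function of $q$.
By Lemma~\ref{lem:ordinal}, its range is well-ordered, of type at most $\omega^{k-2}$.
These finitely many ranges contain all levels before $\ell(m^*)$.
By facts O1 and O2 in Appendix~\ref{app:facts}, the set of all levels is well-ordered, of type at most $\omega^{k-1}$.

\emph{All depths occur.}
Let $\X=\{0,\dots,k-1\}$ and $0\leq d\leq k-1$, and let $\theta^d$ be uniform on $\X\setminus[d]$.
Order the count vectors $c$ on $[d]$ lexicographically, with $c_d$ the most significant component.
This order has type $\omega^d$, and extends the componentwise order.
Let $h_d$ be the correspondingly ordered family of priors $(a,\theta^d)$, where $a$ has count vector $c$.
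By Proposition~\ref{prop:finite}(i), the first of them to give $C_m$ positive mass is the one with $c=(m_1,\dots,m_d)$, and this mass is finite.
So $h_d$ is a hierarchy of depth $\omega^d$.

Any $\tau$ with $1\leq\tau<\omega^{k-1}$ can be written as $\sigma+\omega^d$, with $d\leq k-2$ and $\sigma<\omega^{k-1}$.
The first $\sigma$ priors of $h_{k-1}$, followed by $h_d$, form a hierarchy in which each of those $\sigma$ priors is a level.
Their components $c_{k-1}$ are bounded, so they all vanish on $C_m$ when $m_{k-1}$ is large enough.
Since $k-1\notin[d]$, every prior of $h_d$ is the level of such a cylinder.
The depth is therefore $\tau$.

\emph{Infinite $\X$.}
Take distinct values $z_1,z_2,\dots$, and let $A_j\coloneqq\{X_1=z_j\}$ and $g_{j,n}\coloneqq I_{A_{j+1}}-nI_{A_j}$ for $j,n\in\N$.
Any finitely many of the $g_{j,n}$ have positive expectation under some $\theta\in\varSigma$.
So $\D+\posi(\{f\colon f>0\}\cup\{g_{j,n}\colon j,n\in\N\})$ does not contain $0$, and is a model.
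The hierarchy of a maximal model that includes it satisfies $P_h(A_j\vert A_j\cup A_{j+1})\leq1/(n+1)$ for all $n$.
Hence $\ell(A_{j+1})<\ell(A_j)$ for all $j$.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{theo:limit}]
Suppose that $\X$ has at least three elements.
The family in Example~\ref{ex:three} is a hierarchy.
Indeed, if an event that depends on $X_1,\dots,X_n$ is null for all priors before one of the first four, then only placements into $[n]$ contribute to its mass under that prior, so this mass is finite.
The sample $bw$ has the fourth level, and $bb$ and $ww$ have the fifth, which gives the stated predictions.
For a mixture of iid laws, the two sides of Eq.~\eqref{eq:cs} have the same numerator $E(\theta_b^2\theta_w)E(\theta_b\theta_w^2)$, and the respective denominators $E(\theta_b\theta_w)^2$ and $E(\theta_b^2)E(\theta_w^2)$.
So Eq.~\eqref{eq:cs} follows from the Cauchy--Schwarz inequality, and $h$ is not a Bayesian limit.

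The case of one value is trivial, so let $\X=\{b,w\}$, and let $h$ be reduced.
For the given pairs $(f,B)$, list the gambles $\bigl(\varepsilon\pm(f-P_h(f\vert B))\bigr)I_B$ as $g_1,\dots,g_s$.
It suffices to find a probability measure $\nu$ on $\varSigma$ with $\int\Mn(g_i)\dd\nu>0$ for all $i$.
If there is none, separation in $\mathbb{R}^s$ gives a convex combination $g$ of the $g_i$ with $\Mn(g)\leq0$ on $\varSigma$.
But $g$ is positive at some level $\alpha$, as in the proof of Theorem~\ref{theo:main}.
By Theorem~\ref{theo:improper}, there are $r$ and $(a,\theta)\in M_r(\I_\alpha)$ with $\Pi_{a,\theta}(g)>0$.

We apply Proposition~\ref{prop:finite}.
If $\theta$ has full support, then $r=0$ and $\Mn(g)(\theta)>0$, a contradiction.
Otherwise, say $\theta=\delta_b$.
Then $a=(w,\dots,w)$, and $r$ is the least $m_w$ with $C_m\in\I_\alpha$.
Since $g$ is a linear combination of indicators of cylinders in $\I_\alpha$,
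\[
 \Mn(g)(1-t,t)=\Pi_{a,\delta_b}(g)\,t^r/r!+O(t^{r+1}).
\]
This is positive for small $t>0$, again a contradiction.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{theo:ties}]
(i) Sufficiency holds by the definition of $\R_h$.
For necessity, write $f\in\R_h$ as in Eq.~\eqref{eq:form}.
For large $N$, we have $F\coloneqq\ex^Nf\geq\ex^Ng$.
Let $\beta\coloneqq\ell(B)$.
By Lemma~\ref{lem:support}, also $\ell(\supp F)=\beta$.
Since $E_\beta(f)=E_\beta(F)$, it is enough to show that $E_\beta(F)>0$.

If $g$ is positive at some $\alpha\leq\beta$, then $E_\alpha(F)\geq E_\alpha(g)>0$.
This forces $\alpha=\beta$, and we are done.
Otherwise $E_\beta$ vanishes on $\supp\ex^Ng$, which includes $\{F<0\}$.
So $E_\beta(\{F>0\})>0$, and as $F$ is simple, $E_\beta(F)>0$.

(ii) By (i) and Theorem~\ref{theo:main}(iii), $f$ lies in the intersection iff $\lpr_\R(f\vert B)>0$, that is, iff $f-\varepsilon I_B\in\R$ for some $\varepsilon>0$.
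Since $f$ is simple, $|f|$ lies between two positive multiples of $I_B$, and (ii) follows.

For finite $\X$, all gambles are simple, and $f\in\G_n$ belongs to a model iff $\ex^nf$ does.
The intersection is included in $\R$ by (ii), and the last statement follows.
\end{proof}

\begin{proof}[\bfseries Proof of Corollary~\ref{cor:polya}]
If $(f-c)I_B\in\R_{\mathrm{v}}$, then $\ex^N((f-c)I_B)\geq0$ for large $N$.
By permutation invariance, $\Pi_\xi((f-c)I_B)\geq0$ for all $\xi\in\Xi(B)$.
So $c_0\coloneqq\lpr_{\R_{\mathrm{v}}}(f\vert B)$ does not exceed any of the ratios in Eq.~\eqref{eq:vacuous}.
By Theorem~\ref{theo:main}(iii), there is a prior $\mu$ with $0<E_\mu(B)<\infty$ and $E_\mu((f-c_0)I_B)=0$.
So $\Pi_\xi(B)$ is finite almost everywhere, $\Xi(B)$ has positive measure, and some $\xi\in\Xi(B)$ has $\Pi_\xi((f-c_0)I_B)\leq0$.
This $\xi$ attains the value $c_0$.

Now let $f\neq0$ be simple and symmetric, with support $B$.
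If $\Pi_\xi(f)>0$ on $\Xi(B)$, then $c_0>0$ by Eq.~\eqref{eq:vacuous}, so $f\in\R_{\mathrm{v}}$.
Conversely, if $\Mn(f)\in\V^+$, then $F\coloneqq\ex^Nf\geq0$ for large $N$.
For $\xi\in\Xi(B)$, Lemma~\ref{lem:support} gives $\Pi_\xi(\supp F)>0$.
Since $F$ is simple, $\Pi_\xi(f)=\Pi_\xi(F)>0$.
\end{proof}

\section{Inclusion matrices and ordinals}\label{app:facts}
Gottlieb \cite{gottlieb} and Kantor \cite{kantor} proved that, for $n\leq N\leq v-n$, the real inclusion matrix of the $n$-subsets versus the $N$-subsets of a $v$-set has rank $\binom{v}{n}$.

\begin{lemma}\label{lem:support}
Let $f\in\G_n$ satisfy $\ex^nf=f$, and let $F=\ex^Nf$ with $N\geq n$.
Then each of $\supp f$ and $\supp F$ is covered by finitely many copies of the other.
\end{lemma}

\begin{proof}
Since $F$ is an average of copies of $f$, one direction is clear.
For the other, fix $x\in\X^{N+n}$.
For each $N$-subset $J$ of $[N+n]$, the number $\binom{N}{n}F(x_J)$ is the sum of $f(x_K)$ over the $n$-subsets $K$ of $J$.
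By the result just quoted, if all $F(x_J)$ vanish, then so do all $f(x_K)$.
\end{proof}

We use two standard facts about a linearly ordered set and an integer $d\geq1$.
The first follows from the bound on a union by the natural sum of ordinals \cite{carruth}.
\begin{enumerate}[\upshape O1.]
\item A finite union of well-ordered subsets of type at most $\omega^{d-1}$ is well-ordered, of type less than $\omega^d$.
\item If the predecessors of each element form a well-ordered set of type less than $\omega^d$, then the whole set is well-ordered, of type at most $\omega^d$.
\end{enumerate}
They yield the following special case of the results of De Jongh and Parikh \cite{jongh} on well-partial orders.

\begin{lemma}\label{lem:ordinal}
The range of a non-decreasing map $\varphi$ from a subset of $\Z^d$ to a linearly ordered set is well-ordered, of type at most $\omega^d$.
\end{lemma}

\begin{proof}
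We use induction on $d$, the case $d=0$ being trivial.
If $\varphi(q)<\varphi(q^*)$, then $q_i<q^*_i$ for some $i$.
So all values before $\varphi(q^*)$ are taken on finitely many slices, on each of which one coordinate is fixed.
Apply the induction hypothesis to each slice, and then O1 and O2.
\end{proof}

\end{document}
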